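\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clam}{Claim}
\newtheorem{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\btr}{\mathbf{1}}
\newcommand{\ovl}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ONB}{ONB}

\begin{document}
\title[Centrally free actions of amenable C$^*$-tensor categories]
{A short proof of the classification of centrally free actions
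of amenable C$^*$-tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give a short proof of Tomatsu's theorem that approximately
unitarily equivalent, centrally free cocycle actions of an amenable
rigid C$^*$-tensor category are strongly cocycle conjugate.
The Rohlin property is obtained as an almost equivariant homomorphism
from the coinduced algebra into the ultrapower.
The proof needs no invariant state on the center,
so this hypothesis is removed from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we will reprove the classification theorem of
R.~Tomatsu \cite[Theorem 4]{To} in the following slightly stronger form.

\begin{thme}\label{thme:main}
Let $M$ be a properly infinite von Neumann algebra with separable predual,
and $\sC$ an amenable rigid C$^*$-tensor category with at most countably
many simple objects up to isomorphism.
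If two centrally free cocycle actions $(\alpha,c^\alpha)$ and
$(\beta,c^\beta)$ of $\sC$ on $M$ have $\alpha_X$ approximately unitarily
equivalent to $\beta_X$ for every $X$,
then they are strongly cocycle conjugate.
\end{thme}

In \cite{To} it is also assumed that $Z(M)$ carries an invariant faithful
normal state. The theorem continues the work of Connes, Jones and Ocneanu
on groups \cite{Co,Jo,Oc}, of Masuda and Tomatsu on Kac algebras \cite{MT},
and of Izumi and Masuda on tensor categories \cite{Iz,Ma2}.
In \cite{To} it yields a new proof of the uniqueness part of
Popa's classification of subfactors \cite{Po}.

Tomatsu's proof starts from Popa's local quantization theorem.
It builds a Rohlin tower with eight properties by a maximality argument,
proves two cohomology vanishing results by computing with the tower,
and ends with an Evans--Kishimoto induction \cite{EK,Ma1}
that carries ten conditions.
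The same scheme is followed in recent work on group actions \cite{Ni},
and we know of no other proof of the theorem.

We replace the tower by a homomorphism. The algebra
$B=\ell^\infty(\Irr(\sC),M)$ has shift endomorphisms $\gamma_X$,
and it contains a copy of $M$ on which they restrict to $\alpha_X$.
Our second result is the following (Theorem \ref{thm:Rohlin}).

\begin{thme}\label{thme:Rohlin}
If $\sC$ is amenable and $\alpha$ is centrally free, there are unital normal
$*$-homomorphisms $\pi\colon B\to M^\omega$ which are the identity on $M$
and satisfy $\alpha_X\circ\pi=\pi\circ\gamma_X$ off an arbitrarily small
projection, for $X$ in a given finite set.
\end{thme}

This simplifies the proof in three places.
\begin{itemize}
\item
To construct $\pi$, we lay an independent copy of a small tower on top of
what has been built so far, and average over a partition of unity.
The small towers come directly from the definition of central freeness.
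Neither the local quantization theorem nor strong freeness is used.
\item
In $B$, each cohomological problem is solved by a one-line formula.
Since $\pi$ is multiplicative, the solutions pass to $M^\omega$
without further computation.
\item
The induction is replaced by a nested ball argument in a Polish group.
\end{itemize}
Apart from general von Neumann algebra theory, we quote only basic facts
on ultrapowers and on standard solutions of the conjugate equations.

Several ideas are borrowed. The projections $d(Y)^2\phi_Y(e)$ and the step
of overwriting an old tower by a new one come from \cite{Oc,MT,To}.
So does the maximality argument in Lemma \ref{lem:wander}.
Its support estimate is due, up to a factor of $2$, to Tomatsu and
independently to Y.~Arano (see \cite[Section 2.9]{To}).
The unitaries in Section \ref{sect:class} are Tomatsu's Shapiro type
unitaries in another form.
Barlak and Szab\'o \cite{BS} expressed the Rohlin property for compact groups
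by a splitting homomorphism.
Independent overwriting is the principle behind min-wise hashing
and randomized rounding \cite{Br,KT}.
The nested ball argument is a standard one, connected with
Effros' theorem \cite{Ef}.

Section \ref{sect:notation} fixes the notation.
We will prove Theorem \ref{thme:Rohlin} in Section \ref{sect:Rohlin}
and Theorem \ref{thme:main} in Section \ref{sect:class}.
Section \ref{sect:tower}, which is not needed for these proofs,
recovers the Rohlin tower theorem \cite[Theorem 3.2]{To} in its original form.
We do not revisit the results of \cite{To} on fullness,
2-categories and subfactors.

\section{Notations and preliminaries}\label{sect:notation}

\subsection{Ultrapowers}
Throughout, $M$ is as in Theorem \ref{thme:main} and $\varphi$ is a fixed
faithful normal state on it. We write $(a\psi b)(x)=\psi(bxa)$ and
$\|x\|_\psi=\psi(x^*x)^{1/2}$. The support projection of a self-adjoint
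$x$ is $s(x)$.

Let $M^\omega$ be the Ocneanu ultrapower and $M_\omega\subset M'\cap M^\omega$
the central sequence algebra \cite{Oc,AH}.
Let $\bE\colon M^\omega\to M$ be the faithful normal conditional expectation
given by the $\sigma$-weak limit.
We identify $\psi\in M_*$ with $\psi\circ\bE$.
For faithful normal states $\psi,\chi$ on $M$ and $x=(x_n)^\omega$,
\begin{equation}\label{eq:AH}
\|x\psi-\chi x\|=\lim_{n\to\omega}\|x_n\psi-\chi x_n\|.
\end{equation}
This is \cite[Lemma 4.36]{AH} when $\psi=\chi$. In general, apply that case
to $x\otimes e_{21}$ and $(\psi\oplus\chi)/2$ on $M\otimes M_2(\mathbb C)$.
Faithful states span $M_*$, so $M_\omega$ is the set of elements of $M^\omega$
that commute with $M_*$. Unitaries of $M^\omega$ are represented by
sequences of unitaries.

\subsection{C$^*$-tensor categories}
We refer to \cite[Chapter 2]{NT}. The category $\sC$ is strict with simple unit.
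Let $I=\Irr(\sC)$ be a set of representatives of the simple objects,
containing $\btr$ and closed under conjugation.
For $U\in I$, $\ONB(U,W)$ is an orthonormal basis of $\sC(U,W)$.
A sum over $U,T$ runs over $U\in I$ and $T\in\ONB(U,W)$.
Standard solutions $R_X\in\sC(\btr,\ovl X\otimes X)$ and
$\ovl R_X\in\sC(\btr,X\otimes\ovl X)$ are normalized to be isometries.
Thus $(\ovl R_X^*\otimes1)(1\otimes R_X)=d(X)^{-1}$.

For finite $\cF,\cK\subset I$, put $|\cK|_\sigma=\sum_{Y\in\cK}d(Y)^2$,
and let $\cF\cK$ be the set of simple components of the $X\otimes Y$ with
$X\in\cF$, $Y\in\cK$.
A non-empty $\cK$ is \emph{$(\cF,\delta)$-invariant} if
$|\cF\cK\bigtriangleup\cK|_\sigma\le\delta|\cK|_\sigma$.
\emph{Amenability} means that such a $\cK$ exists for every
non-empty finite $\cF$ and $\delta>0$.

\subsection{Cocycle actions}\label{subsect:action}
A \emph{cocycle action} $(\alpha,c)$ consists of unital normal endomorphisms
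$\alpha_X$ of $M$, intertwiners $\alpha(T)\in M$ depending linearly and
$*$-functorially on morphisms $T$, and unitaries $c_{X,Y}\in M$.
One requires $\alpha_\btr=\id$, $c_{\btr,X}=c_{X,\btr}=1$, and
\begin{gather*}
\alpha_X\alpha_Y=\Ad c_{X,Y}\circ\alpha_{X\otimes Y},\qquad
c_{X,Y}c_{X\otimes Y,Z}=\alpha_X(c_{Y,Z})c_{X,Y\otimes Z},\\
c_{X,Y}\alpha(S\otimes T)=\alpha(S)\alpha_U(\alpha(T))c_{U,V}
\quad\text{for }S\in\sC(U,X),\ T\in\sC(V,Y).
\end{gather*}
Its \emph{perturbation} by unitaries $u_X$, with $u_\btr=1$, has the data
$\Ad u_X\circ\alpha_X$, $u_Y\alpha(T)u_X^*$ for $T\in\sC(X,Y)$, and
$u_X\alpha_X(u_Y)c_{X,Y}u_{X\otimes Y}^*$.
Two cocycle actions are \emph{strongly cocycle conjugate} if some
$\theta\in\ovl{\Int}(M)$ carries one to a perturbation of the other.

We absorb $c$ into the morphisms in the usual way.
A \emph{word} is a finite sequence $W=X_1\cdots X_n$ in $I\setminus\{\btr\}$,
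the empty word being $\btr$.
Morphisms between words are those between their tensor products. Put
\[
\alpha_W=\alpha_{X_1}\cdots\alpha_{X_n},\qquad
c_W=c_{X_1,X_2}c_{X_1\otimes X_2,X_3}\cdots,\qquad
T^\alpha=c_{W'}\alpha(T)c_W^*
\]
for $T\in\sC(W,W')$. Then $T\mapsto T^\alpha$ is a $*$-functor,
$T^\alpha$ intertwines $\alpha_W$ with $\alpha_{W'}$, and
\[
(T\otimes1_V)^\alpha=T^\alpha,\qquad (1_V\otimes T)^\alpha=\alpha_V(T^\alpha).
\]
From now on, an \emph{action} means these data on words.
When only $\alpha$ is present, we write $T$ for $T^\alpha$.
The perturbation $\alpha^u$ depends only on $(u_X)_{X\in I}$, and
\[
\alpha^u_W=\Ad u_W\circ\alpha_W,\qquad T^{\alpha^u}=u_{W'}T^\alpha u_W^*,
\qquad\text{where }u_{VW}=u_V\alpha_V(u_W).
\]

Nothing is lost in this way. If two cocycle actions $\alpha,\beta$ agree on
words, the natural unitaries $u_X=\sum_{U,T}\beta(T)\alpha(T)^*$, $X\in\sC$,
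perturb $\alpha$ to $\beta$. Indeed, the required identity between the
2-cocycles holds for $X,Y\in I$ because $T^\alpha=T^\beta$ on $\sC(U,XY)$,
and it extends to all $X,Y$ by naturality.

\subsection{Left inverses}
For $X\in I$, put $\phi_X(x)=R_X^*\alpha_{\ovl X}(x)R_X$.
This is a faithful normal unital completely positive map with
$\phi_X(\alpha_X(a)x\alpha_X(b))=a\phi_X(x)b$.
Put $\phi_{VW}=\phi_W\phi_V$ and $\alpha_W(\psi)=\psi\circ\phi_W$.
Then $\alpha_W(a\psi b)=\alpha_W(a)\alpha_W(\psi)\alpha_W(b)$ and
$\alpha^u_W(\psi)=u_W\alpha_W(\psi)u_W^*$.

Tensor products and direct sums of standard solutions are standard, and a
standard solution is unique up to a unitary on the conjugate object
\cite[Section 2.2]{NT}. Computing $\phi_W$ from these two descriptions of $W$
gives $d(W)\phi_W(x)=\sum_{U,T}d(U)\phi_U(T^*xT)$, that is,
\begin{equation}\label{eq:decomp}
d(W)\,\alpha_W(\psi)=\sum_{U,T}d(U)\,T\alpha_U(\psi)T^*.
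\end{equation}

The maps $\alpha_X$ and $\phi_X$ extend termwise to normal maps on $M^\omega$
\cite[Lemma 3.2]{MT}. The extensions commute with $\bE$ and satisfy the same
identities. For $a\in M^\omega$ and $\psi,\chi\in M_*$,
\begin{equation}\label{eq:comm}
\|\phi_X(a)\psi-\chi\phi_X(a)\|\le\|a\alpha_X(\psi)-\alpha_X(\chi)a\|,
\end{equation}
because the first functional is the second composed with $\alpha_X$.
The von Neumann algebra $A_X=M_\omega\vee\alpha_X(M_\omega)$ commutes with
$\alpha_X(M)$ and with $\alpha_X(M_*)$.
Hence $\phi_X(A_X)\subset M_\omega$, and
\[
\tau_X:=\alpha_X(\varphi)
\]
is a faithful trace on $A_X$. In particular, $\varphi$ is a trace on $M_\omega$.

We call $\alpha_X$ and $\beta_X$ \emph{approximately unitarily equivalent}
if $u\alpha_X(\psi)u^*=\beta_X(\psi)$ for some unitary $u\in M^\omega$ and all
$\psi\in M_*$. By \eqref{eq:AH}, this gives unitaries $a^n\in M$ with
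$a^n\alpha_X(\psi)a^{n*}\to\beta_X(\psi)$ in norm for all $\psi$, and conversely.
The action $\alpha$ is \emph{centrally free} if, for each
$X\in I\setminus\{\btr\}$, the only $a\in M$ with $ax=\alpha_X(x)a$ for all
$x\in M_\omega$ is $a=0$.

\subsection{Independent copies}
We will use Ocneanu's fast reindexation \cite[Lemma 5.3]{Oc} in the following form.

\begin{lem}\label{lem:copy}
Let $Q\subset M^\omega$ be a countably generated von Neumann subalgebra and
$\mathcal S\subset M_\omega$ a finite set. Let $N$ be the von Neumann algebra
generated by $M$ and all $\alpha_W(\mathcal S)$.
There is a normal $*$-homomorphism $y\mapsto y'$ from $N$ to $M^\omega$ which
fixes $M$, commutes with each $\alpha_X$, maps $\mathcal S$ into
$Q'\cap M_\omega$, and satisfies
\[
\bE(ay'b)=\bE(a\,\bE(y)\,b)\quad\text{for }a,b\in Q,\ y\in N.
\]
\end{lem}
We call $y'$ a \emph{copy of $y$ independent of $Q$}.
\begin{proof}
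Fix a countable dense $\alpha$-invariant $*$-subring $M_0\subset M$ and a
countable dense unital $*$-subring $Q_0\subset Q$.
Fix representing sequences for the elements of $\mathcal S$ and of $Q_0$.
Each $*$-polynomial $y$ in $M_0$ and the $\alpha_W(\mathcal S)$ then has a
representing sequence $(y_m)$. For $x\in\mathcal S$, $a,b\in Q_0$ and fixed $n$,
we have, as $m\to\omega$,
\[
\|[x_m,\psi]\|\to0,\qquad [x_m,a_n]\to0\text{ strongly}^*,\qquad
a_ny_mb_n\to a_n\bE(y)b_n\ \sigma\text{-weakly}.
\]
Test these on a dense sequence in $M_*$. Choose $m(n)$ so that the first $n$ of
the resulting countably many conditions hold within $1/n$, and put
$y'=(y_{m(n)})^\omega$. All the assertions then hold for polynomials.
In particular $\varphi(y'^*y')=\varphi(y^*y)$, so the map is well defined and
extends normally to $N$.
\end{proof}

\section{Rohlin property}\label{sect:Rohlin}

In this section, $\alpha$ is a centrally free action of $\sC$ on $M$.

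\subsection{Wandering projections}

\begin{lem}\label{lem:wander}
Let $X\in I\setminus\{\btr\}$. Every non-zero projection $p\in M_\omega$
majorizes a non-zero projection $e\in M_\omega$ with $e\alpha_X(e)=0$.
\end{lem}
\begin{proof}
For a projection $e\in M_\omega$, put
$o(e)=\tau_X(e\alpha_X(e)e)=\varphi(\phi_X(e)e)$.
This is increasing in $e$, and it vanishes only if $e\alpha_X(e)=0$.

\begin{clam}\label{cl:small}
For $\varepsilon>0$, every non-zero projection $p\in M_\omega$ majorizes a
non-zero projection $e\in M_\omega$ with $o(e)\le\varepsilon\varphi(e)$.
\end{clam}
For a finite partition of unity $\cP$ in $M_\omega$, put
$z(\cP)=\sum_{e\in\cP}\bE(e\alpha_X(e)e)$.
Since $e$ and $\alpha_X(e)$ commute with both $\alpha_X(M)$ and
$\alpha_X(M)'\cap M$, this is a positive contraction in the center of
$\alpha_X(M)'\cap M$.
Given $\cP_1$ and $\cP_2$, take a copy $\cP_2'$ independent of
$\cP_1\cup\alpha_X(\cP_1)$. For $e\in\cP_1$ and $f\in\cP_2'$,
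\[
(ef)\alpha_X(ef)(ef)=e\alpha_X(e)\cdot f\alpha_X(f)f\cdot e.
\]
So the partition $\cP=\{ef\}$ has $z(\cP)=z(\cP_1)z(\cP_2)$.
The $z(\cP)$ therefore form a commutative semigroup. It decreases to its infimum
$z_0$, and $z_0z(\cP)=z_0$ for all $\cP$. Now
\[
1-z(\{e,1-e\})=\bE\big((e-\alpha_X(e))^2\big).
\]
Hence $z_0e=ez_0=\alpha_X(e)z_0$ for every projection $e\in M_\omega$,
and $z_0=0$ by central freeness.

Choose $\cP$ with $\sum_{e\in\cP}o(e)=\tau_X(z(\cP))<\varepsilon\varphi(p)$.
Passing to a copy, we may assume that $\cP$ commutes with $p$.
Then $\sum_eo(pe)<\varepsilon\sum_e\varphi(pe)$, so one of the $pe$ proves the claim.

\begin{clam}\label{cl:support}
One has $\varphi(s(\phi_Y(e)))\le d(Y)^2\tau_Y(e)$ for $Y\in I$ and every
projection $e\in M_\omega$.
\end{clam}
Put $y=\alpha_{\ovl Y}(e)R_Y$ and $\chi=\alpha_{\ovl Y}(\tau_Y)$.
Then $y^*y=\phi_Y(e)\in M_\omega$, and $y\varphi=d(Y)^2\chi y$ by \eqref{eq:decomp}.
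Since $|y|$ commutes with $\varphi$, the polar part $v$ of $y$ satisfies the same
relation. Thus
\[
\varphi(v^*v)=d(Y)^2\chi(vv^*)\le d(Y)^2\chi(\alpha_{\ovl Y}(e))=d(Y)^2\tau_Y(e),
\]
which is the claim.

Now let $e\le p$ be a maximal projection in $M_\omega$ with
$o(e)\le\varepsilon\varphi(e)$, and put
$r=e\vee s(\phi_X(e))\vee s(\phi_{\ovl X}(e))$.
Suppose that $p\wedge(1-r)\ne0$, and take $f\le p\wedge(1-r)$ as in
Claim \ref{cl:small}. Then $\phi_X(e)f=0$.
Also $f\phi_{\ovl X}(e)f=0$ gives $\alpha_{\ovl X}(f)e=0$, so
$\phi_X(f)e=R_X^*\alpha_{\ovl X}(f)eR_X=0$.
Hence $o(e+f)=o(e)+o(f)$, contradicting maximality.
So $p\wedge(1-r)=0$, and Claim \ref{cl:support} gives
\begin{equation}\label{eq:size}
\varphi(p)\le\varphi(r)\le\big(\varphi+d(X)^2\tau_X+d(X)^2\tau_{\ovl X}\big)(e).
\end{equation}
Let $(e^k_n)_n$ be a sequence of projections representing such an $e$ for
$\varepsilon=1/k$. If $k(n)\to\infty$ slowly enough along $\omega$, the diagonal
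sequence $(e_n^{k(n)})_n$ is central. It defines a projection $e\le p$ with
$o(e)=0$ that still satisfies \eqref{eq:size}.
\end{proof}

For a finite $\cL\subset I$, we call a projection $e\in M_\omega$
\emph{$\cL$-wandering} if $e\alpha_U(e)=0$ for all
$U\in\cL\ovl\cL\setminus\{\btr\}$.
Each of these conditions passes to subprojections. So by Lemma \ref{lem:wander}
and exhaustion, \emph{$1$ is the sum of a sequence of mutually orthogonal
$\cL$-wandering projections}, some of which may be zero.

\subsection{The coinduced algebra}
Let $B$ be the algebra of bounded families $x=(x_W)$ in $M$, indexed by words,
that are \emph{natural}: $x_{W'}T=Tx_W$ for all $T\in\sC(W,W')$.
The components $x_U$, $U\in I$, are arbitrary, and they determine the others by
$x_W=\sum_{U,T}Tx_UT^*$. Thus $B=\ell^\infty(I,M)$, and supports are understood as
subsets of $I$. Define unital $*$-homomorphisms $\iota\colon M\to B$ and
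$\gamma_X\colon B\to B$ by
\[
\iota(a)_W=\alpha_W(a),\qquad \gamma_X(x)_W=x_{WX}.
\]
If $x$ is supported in $\cL$, then $\gamma_X(x)$ is supported in $\cL\ovl X$.
Our goal is the following precise form of Theorem \ref{thme:Rohlin}.

\begin{thm}\label{thm:Rohlin}
Suppose that $\sC$ is amenable. Let $\cF\subset I$ be finite and $\varepsilon>0$.
There are a unital normal $*$-homomorphism $\pi\colon B\to M^\omega$ and projections
$q_X\in M^\omega$ with $\tau_X(q_X)<\varepsilon$, $X\in\cF$, such that:
\begin{enumerate}[\upshape(R1)]
\item $\pi\circ\iota=\id_M$.
\item For some $C>0$ and some finite $J\subset I$, and all $x\in B$, $\psi,\chi\in M_*$,
\[
\|\pi(x)\psi-\chi\pi(x)\|\le C\sum_{Y\in J}\|x_Y\alpha_Y(\psi)-\alpha_Y(\chi)x_Y\|.
\]
\item The map $D_X=\alpha_X\circ\pi-\pi\circ\gamma_X$ satisfies $D_X(x)=D_X(x)q_X$
for all $x\in B$ and $X\in\cF$.
\end{enumerate}
\end{thm}

For a finitely supported natural family $z$ with values in $M^\omega$, put
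\[
h(z)=\sum_{Y\in I}d(Y)^2\phi_Y(z_Y).
\]
For an $\cL$-wandering $e$, define $\pi_e\colon B\to M^\omega$ by
$\pi_e(x)=\sum_{Y\in\cL}d(Y)^2\phi_Y(ex_Y)$.

\begin{lem}\label{lem:local}
The following statements hold:
\begin{enumerate}
\item $\alpha_X(h(z))=h(\gamma_X(z))$ for $X\in I$.
\item $\pi_e$ is a normal $*$-homomorphism, and $\pi_e(\iota(a))=\pi_e(1)a$ for $a\in M$.
\item If $x$ and $\gamma_X(x)$ are supported in $\cL$, then
$\alpha_X(\pi_e(x))=\pi_e(\gamma_X(x))$.
\end{enumerate}
\end{lem}
\begin{proof}
(1). We may assume that $z$ is supported at one $U\in I$, and we write $a=z_U$.
For $Y\in I$, Frobenius reciprocity gives two orthonormal bases of $\sC(X,\ovl YU)$:
\begin{align*}
S'&=\Big(\tfrac{d(X)d(Y)}{d(U)}\Big)^{1/2}(1_{\ovl Y}\otimes S^*)(R_Y\otimes1_X),
&&S\in\ONB(U,YX),\\
T'&=\Big(\tfrac{d(X)d(U)}{d(Y)}\Big)^{1/2}(T^*\otimes1_U)(1_X\otimes R_U),
&&T\in\ONB(\ovl Y,X\ovl U).
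\end{align*}
The constants come from the partial traces of $SS^*$ and $TT^*$.
By the definition of $\phi_Y$, and by decomposing $X\ovl U$, respectively,
\begin{align*}
h(\gamma_X(z))&=\sum_{Y,S}d(Y)^2\phi_Y(SaS^*)
=\sum_{Y,S}\frac{d(Y)d(U)}{d(X)}S'^*\alpha_{\ovl Y}(a)S',\\
\alpha_X(h(z))&=d(U)^2\alpha_X(R_U^*)\alpha_{X\ovl U}(a)\alpha_X(R_U)
=\sum_{Y,T}\frac{d(Y)d(U)}{d(X)}T'^*\alpha_{\ovl Y}(a)T'.
\end{align*}
These sums do not depend on the orthonormal basis, so they are equal.

(2). For $Y,Z\in\cL$, we have
$e\alpha_{Y\ovl Z}(e)=\delta_{Y,Z}\ovl R_Y\ovl R_Y^*e$.
So for $b\in M$, the conjugate equations give
\[
e\alpha_Y(\phi_Z(eb))
=\delta_{Y,Z}\,e\,\alpha_Y(R_Y^*)\ovl R_Y\,b\,\ovl R_Y^*\alpha_Y(R_Y)
=\delta_{Y,Z}\,d(Y)^{-2}eb.
\]
Hence, for $a\in M$,
\[
\phi_Y(ea)\phi_Z(eb)=\phi_Y\big(ae\alpha_Y(\phi_Z(eb))\big)
=\delta_{Y,Z}\,d(Y)^{-2}\phi_Y(eab).
\]
So $\pi_e$ is multiplicative. The other assertions are clear.

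(3). Apply (1) to $z=(ex_W)_W$.
\end{proof}

\subsection{Tilings}\label{subsect:tiling}
Fix non-empty finite sets $\cF,\cK,\cL\subset I$ with $\btr\in\cF$ and
$\ovl{\cF\cK}\subset\cL$. Let $P\in Z(B)$ be the indicator function of $\ovl\cK$.
For an $\cL$-wandering $e$, put $f_e=\pi_e(P)$. This is a projection in $M_\omega$.
For a group action, it is the sum of the levels of the tower with base $e$ and
shape $\cK$.

For $X\in\cF$, the projections $P$ and $\gamma_X(P)$ commute.
Both have $h$-value $|\cK|_\sigma$ by Lemma \ref{lem:local} (1). Therefore
\begin{equation}\label{eq:Folner}
h\big(|\gamma_X(P)-P|\big)=2h\big(\gamma_X(P)(1-P)\big)
\le2|X\cK\setminus\cK|_\sigma.
\end{equation}
By Lemma \ref{lem:local} (3), $|\alpha_X(f_e)-f_e|$ is the projection
$\pi_e(|\gamma_X(P)-P|)$.

\begin{defn}
A \emph{tiling} is a finite family $(e_j,g_j)_{j=1}^N$, possibly empty,
of the following kind. The $e_j$ are $\cL$-wandering.
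The $g_j$ are mutually orthogonal projections in $M_\omega$ such that
$g_j\le f_{e_j}$ and $g_j$ commutes with $\pi_{e_j}(B)$.
We put $g_0=1-\sum_{j\ge1}g_j$. The \emph{defect} at $X\in\cF$ is
\[
q_X=g_0\vee\bigvee_{j\ge1}s\big(\alpha_X(g_j)-g_j\big)\in A_X.
\]
\end{defn}

\begin{lem}\label{lem:tiling}
Let $t_X>0$ for $X\in\cF$, and call $\sum_Xt_X\tau_X(q_X)$ the cost of a tiling.
The infimum $m$ of the costs satisfies
\[
m\le\frac2{|\cK|_\sigma}\sum_{X\in\cF}t_X|X\cK\setminus\cK|_\sigma.
\]
\end{lem}
\begin{proof}
Fix $\cL$-wandering projections $p_r$ with $\sum_rp_r=1$.
Put $f_r=f_{p_r}$ and $b_{X,r}=|\alpha_X(f_r)-f_r|$.
Since $\sum_r\pi_{p_r}(x)=h(x)$ for $x\geq0$ supported in $\cL$,
\eqref{eq:Folner} gives the operator relations
\begin{equation}\label{eq:sums}
\sum_rf_r=|\cK|_\sigma,\qquad \sum_rb_{X,r}\le2|X\cK\setminus\cK|_\sigma.
\end{equation}

Take any tiling $(e_j,g_j)$, with cost $c$, and fix $r$.
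Let $Q$ be generated by $M$ and all $\alpha_W(e_j)$ and $\alpha_W(g_j)$.
Let $e$ be a copy of $p_r$ independent of $Q$, and put $f=f_e$.
Since $Q$ is $\alpha$-invariant, $f$ commutes with $Q$. Hence the pairs
\[
(e_j,\,g_j(1-f))\quad(1\le j\le N),\qquad (e,f)
\]
form a new tiling.

We claim that its defect at $X$ is at most $b\vee q_X(1-f)$, where
$b=|\alpha_X(f)-f|$. Let $u$ be the complement of this projection.
Then $\alpha_X(f)u=fu$ and $q_X(1-f)u=0$. So $g_0(1-f)u=0$, and
\[
\big(\alpha_X(g_j(1-f))-g_j(1-f)\big)u=(\alpha_X(g_j)-g_j)\,q_X(1-f)u=0.
\]
This proves the claim. As $\tau_X$ is a trace on $A_X$, independence now gives
\[
m\le c+\sum_Xt_X\,\tau_X\big(b_{X,r}-q_X\bE(f_r)\big).
\]

We sum this over $r\le n$. The elements
$z_n=|\cK|_\sigma-\sum_{r\le n}\bE(f_r)$ lie in $Z(M)_+$, decrease to $0$ by
\eqref{eq:sums}, and do not depend on the tiling. We obtain
\[
|\cK|_\sigma\,c\le n(c-m)+\sum_Xt_X\big(\tau_X(z_n)+2|X\cK\setminus\cK|_\sigma\big).
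\]
Let first $c\to m$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rohlin}]
We may assume that $\btr\in\cF$. By amenability and Lemma \ref{lem:tiling},
there are $\cK$, $\cL$ and a tiling with $\tau_X(q_X)<\varepsilon$ for all $X\in\cF$.
Put
\[
\pi(x)=x_\btr\,g_0+\sum_{j\ge1}\pi_{e_j}(x)g_j.
\]
By Lemma \ref{lem:local} (2), this is a unital normal $*$-homomorphism satisfying (R1).
Since the $e_j$ and $g_j$ commute with $M_*$, (R2) follows from \eqref{eq:comm}.

We have $\pi_{e_j}(x)g_j=\pi_{e_j}(xP)g_j$ and
$\pi_{e_j}(\gamma_X(P))=\alpha_X(f_{e_j})\ge\alpha_X(g_j)$.
So Lemma \ref{lem:local} (3) gives
$\alpha_X(\pi_{e_j}(x)g_j)=\pi_{e_j}(\gamma_X(x))\alpha_X(g_j)$. Hence
\[
D_X(x)=\alpha_X(x_\btr)\alpha_X(g_0)-x_Xg_0
+\sum_{j\ge1}\pi_{e_j}(\gamma_X(x))\big(\alpha_X(g_j)-g_j\big).
\]
Since $\alpha_X(g_0)=g_0-\sum_{j\ge1}(\alpha_X(g_j)-g_j)$,
every term vanishes on $1-q_X$. This is (R3).
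\end{proof}

\section{Classification of centrally free actions}\label{sect:class}

In this section, $\sC$ is amenable.

\subsection{The space of actions}
We say that actions $\alpha^n$ converge to $\alpha$ if
\[
\alpha^n_X(\psi)\to\alpha_X(\psi)\text{ in norm},\qquad
T^{\alpha^n}\to T^\alpha\text{ strongly},
\]
for all $U,X,Y\in I$, $\psi\in M_*$ and $T\in\sC(U,XY)$.
These data determine the action. Indeed, $\alpha_X(x)$ is determined by
$\alpha_X(x\varphi)=\alpha_X(x)\alpha_X(\varphi)$. Also, $\sC(U,WX)$ is spanned by
the $(S\otimes1_X)T$ with $V\in I$, $S\in\sC(V,W)$ and $T\in\sC(U,VX)$,
and such a morphism is sent to $S^\alpha T^\alpha$.
So the actions form a metrizable space.

Give $U(M)$ the strong topology and $\ovl{\Int}(M)$ the $u$-topology.
The Polish group
\[
G=U(M)^{I\setminus\{\btr\}}\rtimes\ovl{\Int}(M)
\]
acts on this space by $(u,\theta)\cdot\alpha=(\theta\alpha\theta^{-1})^u$.
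Here $\theta\alpha\theta^{-1}$ has the data $\theta\alpha_X\theta^{-1}$ and
$\theta(T^\alpha)$. Each map $g\mapsto g\cdot\alpha$ is continuous.
By Section \ref{subsect:action}, the orbits are the strong cocycle conjugacy classes.

\subsection{Approximation by perturbations}

\begin{prop}\label{prop:dense}
Let $\alpha$ be centrally free, and let $\beta$ be an action with $\beta_X$
approximately unitarily equivalent to $\alpha_X$ for all $X\in I$.
Then $\beta$ is a limit of perturbations of $\alpha$.
\end{prop}
\begin{proof}
Take unitaries $a_U=a_U^n\in M$, with $a_\btr=1$, such that
$a_U\alpha_U(\psi)a_U^*\to\beta_U(\psi)$ for $U\in I$ and $\psi\in M_*$.
All limits below are taken as $n\to\infty$, and we suppress $n$.
For a word $W$, define the unitary
\[
\Theta_W=\sum_{U,T}T^\beta a_UT^{\alpha*}.
\]
Then $\Theta_{W'}T^\alpha=T^\beta\Theta_W$ for $T\in\sC(W,W')$, and
$\Theta_W^*\beta_W(\psi)\Theta_W\to\alpha_W(\psi)$ by \eqref{eq:decomp}.
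Using this for $\psi=\varphi$ and $\psi=x\varphi$, we get
$\Theta_W^*\beta_W(x)\Theta_W\to\alpha_W(x)$ strongly for $x\in M$.

In the coinduced algebra $B$ of $\alpha$, define unitaries $v_X$ by
\[
(v_X)_W=\Theta_W^*\Theta_{WX}.
\]
For each $W$, we have in norm
\begin{equation}\label{eq:v1}
(v_X)_W\,\alpha_W(\alpha_X(\psi))\,(v_X)_W^*\to\alpha_W(\beta_X(\psi)).
\end{equation}
For $T\in\sC(U,XY)$, we have strongly
\begin{equation}\label{eq:v2}
\begin{split}
\big(v_X\gamma_X(v_Y)\iota(T^\alpha)v_U^*\big)_W
&=\Theta_W^*\Theta_{WXY}\,\alpha_W(T^\alpha)\,\Theta_{WU}^*\Theta_W\\
&=\Theta_W^*\beta_W(T^\beta)\Theta_W\to\iota(T^\beta)_W.
\end{split}
\end{equation}

Fix a finite $\cF\subset I$, take $\pi$ and $q_X$ from Theorem \ref{thm:Rohlin},
and put $u_X=\pi(v_X)$. By \eqref{eq:v1} and (R2),
\begin{equation}\label{eq:u1}
\|u_X\alpha_X(\psi)u_X^*-\beta_X(\psi)\|\to0.
\end{equation}
For $U,X,Y\in\cF$ and $T\in\ONB(U,XY)$, (R1) gives
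\[
u_X\alpha_X(u_Y)T^\alpha u_U^*
=\pi\big(v_X\gamma_X(v_Y)\iota(T^\alpha)v_U^*\big)+u_XD_X(v_Y)T^\alpha u_U^*.
\]
The first term tends strongly to $T^\beta$ by \eqref{eq:v2}.
So (R3) and \eqref{eq:u1} give
\[
\limsup_n\|u_X\alpha_X(u_Y)T^\alpha u_U^*-T^\beta\|_{\beta_U(\varphi)}
\le2\|q_XT^\alpha\|_{\alpha_U(\varphi)}.
\]
As $\varepsilon\to0$, $q_X$ tends strongly to $0$, and hence the right-hand side
tends to $0$.

Given a neighborhood of $\beta$, choose $\cF$ large, then $\varepsilon$ small,
then $n$ large. Represent the $u_X$ by sequences of unitaries.
By \eqref{eq:AH}, $\omega$-almost every term of these sequences perturbs $\alpha$
into the neighborhood.
\end{proof}

\subsection{Small perturbations}

\begin{prop}\label{prop:local}
Let $\alpha$ be centrally free and $\cV$ a neighborhood of $1$ in $G$.
Every perturbation of $\alpha$ that is close enough to $\alpha$ lies in
$\cV\cdot\alpha$.
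\end{prop}
\begin{proof}
Let $\beta=\alpha^u$ run through a sequence of perturbations converging to $\alpha$.
We must show that $\beta\in\cV\cdot\alpha$ eventually.
Define a unitary $w\in B$ by $w_Y=u_Y$ for $Y\in I$. Then
\[
\|w_Y\alpha_Y(\psi)-\alpha_Y(\psi)w_Y\|=\|\beta_Y(\psi)-\alpha_Y(\psi)\|\to0.
\]
For $X,Y\in I$, summing over $U\in I$ and $T\in\ONB(U,YX)$, we have strongly
\[
\big(w\,\iota(u_X)\gamma_X(w^*)\big)_Y
=u_{YX}\sum_{U,T}T^\alpha u_U^*T^{\alpha*}
=\sum_{U,T}T^\beta T^{\alpha*}\to1.
\]

Take $\pi$ and $q_X$ from Theorem \ref{thm:Rohlin}, and put $y=\pi(w)$.
Then $\|[y,\psi]\|\to0$ by (R2). For $X\in\cF$,
\[
yu_X\alpha_X(y^*)=\pi\big(w\,\iota(u_X)\gamma_X(w^*)\big)+yu_XD_X(w^*).
\]
So $\limsup\|yu_X\alpha_X(y^*)-1\|_\varphi\le2\|q_X\|_\varphi$ by (R3).

Choose $\cF$ large and $\varepsilon$ small, and replace $y$ by a suitable term of a
representing sequence of unitaries. For all late enough $\beta$, we obtain
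$y\in U(M)$ such that $(1,\Ad y)$ and $(v,\id)$, where $v_X=yu_X\alpha_X(y^*)$,
lie in any prescribed neighborhood of $1$ in $G$.
Since $v_W=yu_W\alpha_W(y^*)$ for all words, $(1,\Ad y)\cdot\beta=\alpha^v$.
Hence $\beta=(1,\Ad y^*)(v,\id)\cdot\alpha\in\cV\cdot\alpha$.
\end{proof}

\subsection{Intertwining argument}

\begin{proof}[Proof of Theorem \ref{thme:main}]
Let $\cX$ be the set of centrally free actions $\lambda$ such that $\lambda_X$ is
approximately unitarily equivalent to $\alpha_X$ for all $X\in I$.
It is $G$-invariant and contains $\alpha$ and $\beta$.
For $\lambda\in\cX$ and an open $O\subset G$, let $[O\lambda]$ be the interior of the
closure of $O\cdot\lambda$ in $\cX$.

By Proposition \ref{prop:dense}, the perturbations of any $\lambda\in\cX$ are dense
in $\cX$. So $[G\lambda]=\cX$, and Proposition \ref{prop:local} shows that
$\lambda\in[\cV\lambda]$ for every open $\cV\ni1$.
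Applying this to $g\cdot\lambda$ and $\cV=Og^{-1}$, we get
\begin{equation}\label{eq:open}
g\cdot\lambda\in[O\lambda]\quad\text{for all }g\in O.
\end{equation}

Fix a complete metric on $G$. Suppose that the open set $[O\alpha]\cap[O'\beta]$
is non-empty. Then it contains $g\cdot\alpha$ for some $g\in O$.
Let $O_1$ be an arbitrarily small open ball around $g$ whose closure lies in $O$.
By \eqref{eq:open}, $[O_1\alpha]\cap[O'\beta]$ is still non-empty.
We can shrink $O'$ in the same way.

Start from $O=O'=G$ and shrink the two sets alternately, with radii tending to $0$.
We obtain nested balls $O_n$ and $O_n'$ that shrink to points $g$ and $g'$,
such that the closures of $O_n\cdot\alpha$ and $O_n'\cdot\beta$ meet for every $n$.
The orbit maps are continuous, so $g\cdot\alpha=g'\cdot\beta$.
\end{proof}

\section{Rohlin towers}\label{sect:tower}

We will show that Lemma \ref{lem:tiling} also gives \cite[Theorem 3.2]{To},
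with $\delta$ in place of $\delta^{1/2}$. We state it on words.
The family $E$ extends to all objects of $\sC$ by naturality, and then
$E_{XY}=c_{X,Y}E_{X\otimes Y}c_{X,Y}^*$.

\begin{thm}\label{thm:tower}
Let $\alpha$ be centrally free, and assume that $\alpha_X(\varphi)=\varphi$ on $Z(M)$
for all $X\in I$. Let $0<\delta<1$, let $\cK$ be $(\cF,\delta)$-invariant, and let
$Q\subset M^\omega$ be countably generated.
There is a natural family of projections $E_W\in M^\omega$, supported in $\cK$,
such that the following hold for all $X,Y\in I$ and all words $W$:
\begin{enumerate}
\item $E_X\in\alpha_X(Q)'\cap A_X$, and $\bE(E_Wa)=\bE(E_W)\bE(a)$ for $a\in Q$.
\item The $r_X=d(X)^2\ovl R_X^*E_X\ovl R_X$ are mutually orthogonal projections in
$Q'\cap M_\omega$, and $\sum_X\varphi(r_X)\ge1-\delta$.
\item $E_X\ovl R_XE_Y=\delta_{X,Y}\,d(X)^{-1}\alpha_X(R_X)E_X$.
\item The elements $\Delta_{X,Y}=\alpha_X(E_Y)-E_{XY}$ satisfy
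\[
\sum_{X\in\cF}\sum_{Y\in I}d(X)^2d(Y)^2\,\alpha_{XY}(\varphi)(|\Delta_{X,Y}|)
\le6\delta|\cF|_\sigma.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Put $\cF_1=\cF\cup\{\btr\}$, and let $\cL$ be the conjugate of
$\cF_1\ovl{\cF_1}\cK$. Apply Lemma \ref{lem:tiling} to $\cF_1$, with
$t_\btr=3|\cF|_\sigma$ and $t_X=d(X)^2$ otherwise.
We obtain a tiling of cost less than $3\delta|\cF|_\sigma$.
Since $q_\btr=g_0$, we have $\varphi(g_0)<\delta$.
Enlarge $Q$ to be $\alpha$-invariant and to contain $M$,
and replace the tiling by a copy independent of $Q$. Put
\[
E_Z=\sum_{j\ge1}\alpha_Z(e_j)g_j\quad(Z\in\cK),\qquad E_Z=0\quad(Z\in I\setminus\cK).
\]

Let $\ovl Z\in\cL$, and let $x\in B$ be supported at $\ovl Z$ with
$x_{\ovl Z}=R_Z$. For $\cL$-wandering $e$, the conjugate equations give
$\pi_e(x)=d(Z)\alpha_Z(e)\ovl R_Z$, and so $\alpha_Z(e)=\alpha_Z(R_Z^*)\pi_e(x)$.
Hence $g_j$ commutes with $\alpha_Z(e_j)$, and $\alpha_Z(e_j)f_{e_j}=0$ if
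$Z\notin\cK$. So the $E_Z$ are projections, and
\begin{equation}\label{eq:EW}
E_W=\sum_{j\ge1}\alpha_W(e_j)g_j
\end{equation}
for every word $W$ whose simple components lie in $\ovl\cL$.

Now (1) follows from Lemma \ref{lem:copy}. For $X\in\cK$ we have
$r_X=\sum_jd(X)^2\phi_{\ovl X}(e_j)g_j$, so $\sum_Xr_X=1-g_0$, and (2) follows from
Lemma \ref{lem:local} (2). Statement (3) holds because, for $X,Y\in\cK$,
\[
\alpha_X(e_j)\ovl R_X\alpha_Y(e_j)
=\alpha_X\big(e_j\alpha_{\ovl XY}(e_j)\big)\ovl R_X
=\delta_{X,Y}\,d(X)^{-1}\alpha_X(R_X)\alpha_X(e_j).
\]

For (4), we first note that $\alpha_Y(M)'\cap M=Z(M)$ for $Y\in I$.
Indeed, if $a$ commutes with $\alpha_Y(M)$, then $\ovl R_Y^*a$ intertwines
$\alpha_{Y\ovl Y}$ with $\id$. By central freeness, it equals $z\ovl R_Y^*$ for some
$z\in Z(M)$. Then $a=d(Y)\ovl R_Y^*a\alpha_Y(R_Y)=z$.
Thus $\bE(A_Y)\subset Z(M)$, and the invariance of $\varphi$ gives
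\begin{equation}\label{eq:inv}
d(Y)^2\tau_Y(yE_Y)=\varphi(yr_Y)\quad\text{for }y\in M_\omega.
\end{equation}

Fix $X\in\cF\setminus\{\btr\}$; the term $X=\btr$ vanishes.
If $Y\notin\ovl{\cF_1}\cK$, then $\Delta_{X,Y}=0$. Otherwise \eqref{eq:EW} gives
$\Delta_{X,Y}=\sum_j\alpha_{XY}(e_j)(\alpha_X(g_j)-g_j)$.
In both cases $s(\Delta_{X,Y})\le q_X$.
The projections $\alpha_X(E_Y)$, $E_{XY}$ and $q_X$ lie in the centralizer of
$\mu_Y=\alpha_{XY}(\varphi)$. So the positive part of $\Delta_{X,Y}$ satisfies
\[
\mu_Y(\Delta_{X,Y}^+)\le\mu_Y\big(q_X\alpha_X(E_Y)\big)=\tau_Y\big(\phi_X(q_X)E_Y\big).
\]
By \eqref{eq:inv} and (2), $\sum_Yd(Y)^2\mu_Y(\Delta^+_{X,Y})\le\tau_X(q_X)$.
Next, \eqref{eq:decomp} and the identity
$\sum_Yd(Y)\dim\sC(Z,XY)=d(X)d(Z)$ give $\sum_Yd(Y)^2\mu_Y(\Delta_{X,Y})=0$.
Since $|\Delta|=2\Delta^+-\Delta$, the left-hand side of (4) is at most
\[
2\sum_{X\in\cF\setminus\{\btr\}}d(X)^2\tau_X(q_X)\le6\delta|\cF|_\sigma.\qedhere
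\]
\end{proof}

\end{document}
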